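\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ot}{\widetilde O}
\newcommand{\LCS}{\mathsf{LCS}}
\newcommand{\adv}{\mathsf{adv}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\txt}{\mathsf{text}}
\newcommand{\pat}{\mathsf{pat}}
\newcommand{\base}{\mathsf{base}}
\newcommand{\blk}{\mathsf{block}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\mrg}{\mathsf{merge}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\hgt}{\mathsf{height}}

\title{Tight Bounds for Subsequences of Compressed Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a text of length $N$ and a pattern of length $M\le N$, compressed by grammars of sizes $n$ and $m$, the Subsequence problem asks whether the pattern is a subsequence of the text. Abboud, Backurs, Bringmann and K\"unnemann (FOCS 2017) left its time complexity open. For highly compressed strings they gave an upper bound of about $N^{0.593}$ and a conditional lower bound of about $N^{1/3}$.
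We show that the right exponent is $1/2$. More generally, over a constant alphabet the problem can be solved in $\Ot(n+\min\{M,\sqrt{nmM}\})$ time. Under the Strong Exponential Time Hypothesis (SETH), this is optimal up to $N^{o(1)}$ factors for every polynomial relation between the four parameters, already for binary strings.
We then consider the longest common subsequence. If it misses $k-1$ letters of the pattern, its length can be found in $\Ot(\min\{Nk,(n+m)\sqrt{Nk}\})$ time, and this too is optimal under SETH for all $k$ and all compression ratios.
\end{abstract}

\section{Introduction}

Given a text $T$ of length $N$ and a pattern $P$ of length $M\le N$, the \emph{Subsequence} problem asks whether $P$ can be obtained by deleting letters from $T$. On plain strings it is solved by the \emph{greedy scan}. The scan keeps a pointer $p\in[0,M]$, reads $T$ from left to right, and increments $p$ whenever $p<M$ and the current letter equals $P[p+1]$. If it starts with pointer $p$, it ends with the largest $p'$ such that $P[p+1\dots p']$ is a subsequence of $T$.

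We study the problem when both strings are compressed. A \emph{straight-line program} (SLP) is a grammar that derives one string and whose rules have the form $X\to YZ$ or $X\to\text{letter}$. Its size is its number of rules, and we assume that all rules are used. Throughout, $T$ and $P$ are given by SLPs of sizes $n$ and $m$, and $g=n+m$. The model is the word-RAM with $\Theta(\log N)$-bit words, and $\Ot$ hides factors polylogarithmic in $N$.

Lifshits and Lohrey~\cite{LL} showed that the compressed problem is $\Theta_2^p$-hard and in PSPACE. Lohrey proved it PP-hard~\cite{L11} and, very recently, PSPACE-complete~\cite{L26}. These theorems are evidence against a running time polynomial in $g$, but they do not determine how much faster than decompression an algorithm can be.

That question was taken up by Abboud, Backurs, Bringmann and K\"unnemann~\cite{ABBK}, together with the same question for Disjointness and Hamming distance. They solved all three problems in $O(g^{1.410}N^{0.593})$ time. For short patterns over an alphabet of size $\sigma$, Subsequence can also be solved in $O((n\sigma+M)\log N)$ time~\cite{ABBK} (see also~\cite{BCG}). For $g=O(N^{\varepsilon})$, Abboud et al.\ proved a lower bound of $N^{1/4-o(1)}$ under the $k$-SUM conjecture and of $N^{1/3-o(1)}$ under the Strong $k$-SUM conjecture. They obtained a tight conditional bound for Subsequence in one setting, namely $M=\Theta(N)$ and $n,m=\Theta(\sqrt N)$ over an alphabet of size $O(N^{\varepsilon})$, and left the remaining gaps open. Ganesh, Kociumaka, Lincoln and Saha~\cite{GKLS} later improved the upper bound for Hamming distance to $O(g\sqrt N)$.

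A more general task is to compute the length $\LCS(P,T)$ of a longest common subsequence. This takes $\Ot(gN)$ time~\cite{HLLW,T15}, which is optimal under SETH~\cite{ABBK}. It takes $\Ot(g\sqrt{ND})$ time if the edit distance is at most $D$~\cite{GKLS}. Since $D\ge N-M$, the latter bound does not help when the lengths differ by a constant factor, even if $P$ is a subsequence of $T$.

\subsection{Our results and techniques}

We determine the time complexity of Subsequence, and then of the whole range of problems between Subsequence and LCS.

The lower bounds are reductions from Boolean formulas. A \emph{formula} has $v$ variables, binary $\wedge$ and $\vee$ gates, and $s$ leaves labeled by literals. A \emph{quantified formula} also has a prefix of quantifiers over distinct variables, and is \emph{closed} if all its variables are quantified. We say that an algorithm on formulas is \emph{fast} if it runs in $2^{(1-\delta)v}(v+s)^{O(1)}$ time for a constant $\delta>0$. A fast algorithm for evaluating closed quantified formulas gives one for formula satisfiability, and the latter refutes SETH~\cite{IP}. See~\cite{AHVW} for further consequences of such algorithms.

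\paragraph{Embedding the entire pattern.}
In Section~\ref{sec:alg1} we give an algorithm whose dependence on the length of the text is only logarithmic.

\begin{theorem}\label{thm:alg1}
Over any alphabet, Subsequence can be solved deterministically in $O(nm+\sqrt{nmM\log N})$ time.
\end{theorem}

Using the short-pattern algorithm when $M<nm$, we get $\Ot(n+\min\{M,\sqrt{nmM}\})$ time over a constant alphabet. The term $n$ is the time to read the input. Our main result, proved in Section~\ref{sec:lb1}, is that the other term cannot be improved polynomially in any setting of the parameters.

\begin{theorem}\label{thm:lb1}
Let $\alpha,\beta,\mu\in(0,1]$ be rational, let $\theta=\min\{\mu,(\alpha+\beta+\mu)/2\}$, and let $0<\varepsilon<\theta$. Suppose that Subsequence can be solved in $O(N^{\theta-\varepsilon})$ time on binary strings with $n=O(N^\alpha)$, $m=O(N^\beta)$ and $M=\Theta(N^\mu)$. Then there is a fast algorithm for evaluating closed quantified formulas, and SETH is false.
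\end{theorem}

In terms of $g$ and $N$ alone, the complexity under SETH is therefore $\min\{N,g\sqrt N\}^{1\pm o(1)}$ over every alphabet with at least two letters. In particular, no algorithm runs in $g^{O(1)}N^{1/2-\varepsilon}$ time.

\paragraph{Embedding most of the pattern.}
Let $k=1+M-\LCS(P,T)$, so that $k=1$ exactly when $P$ is a subsequence of $T$. On plain strings the LCS can be found in $O(Nk)$ time~\cite{WMMM}. In Section~\ref{sec:alg2} we show that $D$ can be replaced by $k$ in the bound of Ganesh et al.

\begin{theorem}\label{thm:alg2}
Over any alphabet, $\LCS(P,T)$ can be computed in $\Ot(\min\{Nk,\,g\sqrt{Nk}\})$ time.
\end{theorem}

In Section~\ref{sec:lb2} we prove a matching lower bound.

\begin{theorem}\label{thm:lb2}
Let $\alpha\in(0,1]$ and $\kappa\in[0,1]$ be rational, let $\theta=\min\{1+\kappa,\,\alpha+(1+\kappa)/2\}$, and let $0<\varepsilon<\theta$. Suppose that $\LCS(P,T)$ can be computed in $O(N^{\theta-\varepsilon})$ time on ternary strings with $g=O(N^\alpha)$ and $k=O(N^\kappa)$. Then there is a fast algorithm for formula satisfiability, and SETH is false.
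\end{theorem}

SETH lower bounds were known for unrestricted $k$~\cite{ABBK} and for uncompressed strings~\cite{BK18}. Theorem~\ref{thm:lb2} covers all the settings in between. Our lower bounds do not apply to Disjointness or Hamming distance, whose complexity remains open.

\paragraph{Hiding a shuffle.}
Our reductions resemble the lower bound of Gawrychowski, Jo, Mozes and Weimann~\cite[Section 3.2]{GJMW} for compressed range minimum queries. The \emph{shuffle} of two sequences takes their elements alternately. Two families of strings may have small grammars while the shuffles of their pairs do not. Gawrychowski et al.\ exploit this by letting the grammar describe the two families separately, and letting another process interleave them. In their case that process is the construction of the Cartesian tree, which zigzags between two strings.

In our case the greedy scan plays this role. The text describes a sequence of instructions, the pattern describes a sequence of input bits, and the scan \emph{executes} their shuffle. Grammars of sizes about $2^a$ and $2^b$ then make the scan try all $2^{a+b}$ assignments to $a+b$ variables. Another $c$ variables are kept in the position of the pointer inside a run of the pattern. They cost almost nothing in grammar size, but they multiply both the number of steps and the length of a step by $2^c$. Up to polynomial factors we get $M=2^{a+b+2c}$, and so $\sqrt{nmM}=2^{a+b+c}$.

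Other ingredients also have precedents. An offset between two compressed strings represents an assignment in~\cite{ABBK}. Formulas are evaluated by paths in grid graphs in~\cite{ABCDR} and by alignments in~\cite{AHVW}. Sliding one list of gadgets along another is standard in lower bounds for LCS~\cite{ABV,BK15}. For $a=b=0$ our reduction takes polynomial time, so it also yields the PSPACE-hardness first proved by Lohrey~\cite{L26}.

\section{Algorithms on Compressed Representations}

\subsection{Embedding the entire pattern}\label{sec:alg1}

We first prove Theorem~\ref{thm:alg1}. For a plain pattern, a folklore algorithm (see~\cite{T07}) tabulates the effect of every nonterminal of the text on every pointer. We build this table for a short string that contains all short substrings of $P$.

Ganardi, Je\.z and Lohrey~\cite{GJL} showed that an SLP of size $n$ for a string of length $N$ can be converted in $O(n)$ time into an equivalent SLP of size $O(n)$ and depth $O(\log N)$. We apply this to both SLPs and store the length of every nonterminal. Let $\tau\ge1$ be an integer parameter.

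\paragraph{The table.}
For every nonterminal of the pattern we compute its first $\tau$ and last $\tau$ letters (all its letters, if there are fewer). Bottom-up, this takes $O(m\tau)$ time. The \emph{window} of a rule $X\to YZ$ is the stored suffix of $Y$ followed by the stored prefix of $Z$. The window of a terminal rule is its letter. Let $Q$ be the concatenation of all windows, so $|Q|=O(m\tau)$. A fragment of $P$ of length at most $\tau$ occurs in the window of the lowest node of the parse tree that covers it. Hence, given its endpoints, we can find an occurrence of it in $Q$ in $O(\log N)$ time.

For a nonterminal $A$ of the text and $p\in[0,|Q|]$, let $\adv(A,p)$ be the final pointer when we scan the string derived from $A$ with pattern $Q$ and initial pointer $p$. For a terminal rule this needs one comparison. For a rule $A\to BC$ we have $\adv(A,p)=\adv(C,\adv(B,p))$. All these values are thus computed in $O(nm\tau)$ time.

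\paragraph{The scan.}
We cut $P$ into $\lceil M/\tau\rceil$ pieces of length at most $\tau$ and embed them greedily in order. Suppose that the previous piece ended at position $t$ of $T$ (initially $t=0$), and that the next piece equals $Q[p+1\dots p']$. We write $T[t+1\dots N]$ as a concatenation of $O(\log N)$ nonterminals and go over them from left to right. As long as the current nonterminal $A$ has $\adv(A,p)<p'$, we set $p\leftarrow\adv(A,p)$ and move on. If the nonterminals run out, then $P$ is not a subsequence of $T$.

Otherwise we reach $A$ with $p<p'\le\adv(A,p)$, and we descend from $A$ while preserving these inequalities. At a rule $A\to BC$ we go to $B$ if $\adv(B,p)\ge p'$. If not, we set $p\leftarrow\adv(B,p)$ and go to $C$. The leaf that we reach is the position where the greedy scan matches the last letter of the piece.

The total time is $O(nm\tau+\lceil M/\tau\rceil\log N)$. Since $\log N=O(n)$, choosing $\tau=\lceil\sqrt{M\log N/(nm)}\,\rceil$ gives Theorem~\ref{thm:alg1}.

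\subsection{Embedding most of the pattern}\label{sec:alg2}

We now prove Theorem~\ref{thm:alg2}. We first recall the tools used by Ganesh et al.~\cite[Section 3]{GKLS}.

The \emph{alignment graph} is the undirected grid on the vertices $(p,t)\in[0,M]\times[0,N]$, where $p$ grows downwards and $t$ grows to the right. Grid edges have length $1$. There is also an edge of length $0$ between $(p-1,t-1)$ and $(p,t)$ whenever $P[p]=T[t]$. Let $\dist$ denote distance in this graph. The distance from $(0,0)$ to $(p,t)$ is $p+t-2\LCS(P[1\dots p],T[1\dots t])$, and it is attained by a path on which neither coordinate decreases.

Partitions of $P$ and $T$ into phrases cut the grid into \emph{boxes}. Two boundary paths lead from the bottom-left corner of a box to its top-right corner. The \emph{input path} follows the left and top sides, and the \emph{output path} follows the bottom and right sides. The matrix of distances from the vertices of the input path (rows) to those of the output path (columns) is Monge. That is, a later row minus an earlier row is a non-increasing sequence.

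\begin{lemma}[{\cite[Section 3.2]{GKLS}, building on~\cite{HLLW,T15}}]\label{lem:box}
For any integer $\tau\in[1,N]$, in $\Ot(nm\tau)$ time one can build a data structure representing partitions of $P$ and $T$ into $O(N/\tau)$ phrases. It returns any phrase boundary, and any entry of the distance matrix of any box, in $\Ot(1)$ time.
\end{lemma}

Let $d(p,t)=p-\LCS(P[1\dots p],T[1\dots t])$. Fix a threshold $1\le L=O(N)$ and let $\bar d=\min\{d,L\}$. We compute $\bar d(M,N)$ by visiting only the boxes in which $\bar d$ is not constant.

\paragraph{Drops.}
For vertices $w=(p,t)$ and $u=(p',t')$ define
\[\cost(w,u)=\tfrac12\bigl(\dist(w,u)+(p'-p)-(t'-t)\bigr).\]
Costs are non-negative and obey the triangle inequality, and $d(u)=\cost((0,0),u)$. A step up or right costs $0$, and the reverse step costs $1$. Thus along each edge of an input or output path, $\bar d$ either stays the same or decreases from some $j$ to $j-1$. In the second case we call the edge a \emph{drop of level $j$}. The two paths of a box have the same endpoints, so they have drops of the same levels, one of each.

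\paragraph{Processing a box.}
Suppose that we know the positions and levels of the $r\ge1$ drops on the input path of a box. A monotone path from $(0,0)$ first meets the box on its input path. Hence every vertex $u$ of the output path satisfies
\[\bar d(u)=\min\Bigl\{L,\ \min_{w}\bigl(\bar d(w)+\cost(w,u)\bigr)\Bigr\},\]
where $w$ ranges over the input path. Moving forward on that path costs $0$, so among the vertices with the same value of $\bar d$ only the first one is needed. This leaves $r+1$ rows.

The matrix $\bar d(w)+\cost(w,u)$ on these rows is Monge, and Lemma~\ref{lem:box} gives access to its entries. We insert the rows in order, keeping on a stack the intervals of columns on which each row attains the minimum. A new row wins on a suffix of the columns. It therefore pops some intervals and splits at most one, at a column found by binary search. After these $\Ot(r)$ operations we can evaluate any $\bar d(u)$ in $\Ot(1)$ time. Another $r$ binary searches then find the drops on the output path.

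\paragraph{The total time.}
The left side of the grid has one drop of each level $1,\dots,\min\{L,M\}$, since $d(p,0)=p$. The top side has none. Using a priority queue, we process in row-major order the boxes that have a drop on their input path. Each output drop is passed to the box below or to the right, unless it lies on the border of the grid. Since $\bar d(0,N)=0$, the value $\bar d(M,N)$ is the number of drops on the right side of the grid.

The drop of each level moves only down and right, so it passes through $O(N/\tau)$ boxes. The time is $\Ot(g^2\tau+LN/\tau)$, which is $\Ot(g^2+g\sqrt{NL})$ for $\tau=\min\{N,\lceil\sqrt{NL}/g\rceil\}$. We double $L$ until $\bar d(M,N)<L$, and so find $\LCS(P,T)$ in $\Ot(g^2+g\sqrt{Nk})$ time. In parallel, we decompress the strings and run the $O(Nk)$ time algorithm of~\cite{WMMM}. The first algorithm meets the bound of Theorem~\ref{thm:alg2} if $g^2\le Nk$, and the second meets it otherwise.

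\section{Compressed Strings vs.\ Boolean Formulas}

In this section we prove the two lower bounds. We first turn the greedy scan into a machine with one register. Pointers never overtake each other, so the machine can only apply non-decreasing functions to its register. We then show that this suffices to evaluate formulas with a very small overhead in the range of the register. We write $[\mathcal E]$ for $1$ if the condition $\mathcal E$ holds and $0$ otherwise.

\subsection{Executing a shuffle}\label{sec:shuffle}

Fix an integer $W\ge2$. An \emph{instruction} is a binary string $w$ with exactly $W$ zeros. We number its zeros $0,\dots,W-1$ \emph{from the right}, and let $w(x)$ be the number of ones to the right of zero number $x$. For example, $(10)^W$ computes $x$, and $(101)^W$ computes $2x+1$.

A \emph{program} $\Pi$ is a shuffle $w_1y_1w_2y_2\cdots w_Ky_K$ of $K\ge1$ instructions and $K$ bits. Each pair $w_ty_t$ is a \emph{step}. The \emph{run} of $\Pi$ from $x_0$ is given by $x_t=w_t(x_{t-1})+y_t$, and it is \emph{legal} if $x_0,\dots,x_K$ all lie in $[0,W)$. We put the instructions and the bits in two separate strings:
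\[\txt(\Pi)=\prod_{t=1}^K w_t\,(01)^W,\qquad \pat(\Pi)=\prod_{t=1}^K 0^W1^{W-y_t}.\]

\begin{lemma}\label{lem:scan}
Suppose that the run of $\Pi$ from $x_0$ is legal. Scan $\txt(\Pi)$ with pattern $\pat(\Pi)$ and initial pointer $x_0$. Then the last letter of $\pat(\Pi)$ is matched to the $1$ in the final factor $(01)^W$ that has exactly $x_K$ zeros to its right.
\end{lemma}

\begin{proof}
Suppose that just before $w_t$ is read, the pointer has passed $t-1$ factors of $\pat(\Pi)$ and $x_{t-1}$ zeros of the next one. This holds for $t=1$. The scan needs $W-x_{t-1}\ge1$ more zeros, so it completes $0^W$ at zero number $x_{t-1}$ of $w_t$. The rest of $w_t$ contains $w_t(x_{t-1})$ ones. This is fewer than $W-y_t$, because $x_t<W$. Thus all these ones are matched, and $W-x_t\ge1$ ones are still missing.

The last missing one is matched to the $(W-x_t)$'th one of the following $(01)^W$, which has $x_t$ zeros to its right in that factor. For $t=K$ this is the claim. For $t<K$, these $x_t<W$ zeros are matched to the next $0^W$, and the assumption holds for $t+1$.
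\end{proof}

\subsection{Evaluating a formula}\label{sec:formula}

Let $\Psi$ be a quantified formula with $s$ leaves and $v$ variables, of which $q$ are quantified. Partition the variables arbitrarily into $a$ \emph{text variables}, $b$ \emph{pattern variables} and $c$ \emph{register variables}. Let
\[H=v+s,\qquad R=2H+2,\qquad W=2^cR.\]
The height of a literal is $0$, and every gate or quantifier adds $1$ to the largest height of its operands. Thus $\hgt(\Psi)\le H-1$.

We give the register variables the \emph{weights} $R,2R,\dots,2^{c-1}R$, and all other variables the weight $0$. For an assignment $\chi$ to the $v$ variables, let $\base(\chi)$ be the total weight of the true variables. The register will always hold a value $\base(\chi)+r$ with $r\in[0,R)$, and every such value is below $W$. We call $r$ the \emph{counter}.

\paragraph{The instructions.}
For $y\in\{0,1\}$ and $h\in[0,H]$, the following are non-decreasing maps from $[0,R)$ to itself:
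\[\load_y(r)=\min\{2r+y,R-1\},\qquad \test_h(r)=\lfloor r/2\rfloor+[r>2h],\qquad \mrg_h(r)=r-[r>h].\]
For such a map $f$, let $\blk(f)$ be the string with $R$ zeros and $R$ ones in which zero number $r$ has $f(r)$ ones to its right. It exists because $f$ is non-decreasing and below $R$. A concatenation $\blk(f_{2^c-1})\cdots\blk(f_0)$ is an instruction, and it maps $\zeta R+r$ to $\zeta R+f_\zeta(r)$. We use three kinds of instructions.
\begin{itemize}
\item For each of the above maps $f$, the instruction $\blk(f)^{2^c}$ applies $f$ to the counter. We denote it by $f$ as well.
\item For the register variable $z$ of weight $2^iR$, the instruction
\[\load_z=\bigl(\blk(\load_1)^{2^i}\,\blk(\load_0)^{2^i}\bigr)^{2^{c-i-1}}\]
applies $\load_y$ to the counter, where $y$ is the value of $z$ in the register. Exchanging $\load_0$ and $\load_1$ gives $\load_{\neg z}$.
\item For any variable $z$, of weight $d$, the instruction $\add_z=(10)^W1^d$ maps $x$ to $x+d$, and $\sub_z=(10)^{W-d}0^d$ maps $x$ to $\max\{x-d,0\}$.
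\end{itemize}
These are $O(R)$ instructions. Each has length at most $3W$ and, by repeated squaring, an SLP of size $O(R+\log W)=O(R)$.

\paragraph{The programs.}
Let $F$ be a subformula of $\Psi$, let $0\le h\le H-\hgt(F)$, and let $\chi$ be an assignment that is $0$ on the variables quantified inside $F$. We define a program $\Pi(F,h,\chi)$. Informally, the counter value $h$ means that the value of $F$ is needed. The other counter values stand for evaluations that have been short-circuited, and the program keeps them apart.

If $F$ is a literal with value $y=F(\chi)$, the program has two steps. The first one depends on the type of the variable:
\begin{itemize}
\item for a text variable, it is $\load_y$ with bit $0$;
\item for a pattern variable, it is $\load_0$ with bit $y$;
\item for a register variable, it is $\load_F$ with bit $0$.
\end{itemize}
The second step is $\test_h$ with bit $0$. All remaining steps also have bit $0$, which we omit. With $\chi'$ denoting $\chi$ with $z$ set to $1$, we define
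\begin{align*}
\Pi(G\wedge G',h,\chi)&=\Pi(G,h,\chi)\ \ \Pi(G',h+1,\chi)\ \ \mrg_h,\\
\Pi(G\vee G',h,\chi)&=\Pi(G,h,\chi)\ \ \Pi(G',h,\chi)\ \ \mrg_{h+1},\\
\Pi(\forall z\,G,h,\chi)&=\Pi(G,h,\chi)\ \ \add_z\ \ \Pi(G,h+1,\chi')\ \ \sub_z\ \ \mrg_h,\\
\Pi(\exists z\,G,h,\chi)&=\Pi(G,h,\chi)\ \ \add_z\ \ \Pi(G,h,\chi')\ \ \sub_z\ \ \mrg_{h+1}.
\end{align*}

\begin{lemma}\label{lem:eval}
If $0\le r\le H-\hgt(F)$, then the run of $\Pi(F,h,\chi)$ from $\base(\chi)+r$ is legal. It ends at $\base(\chi)+r'$, where
\[r'=\begin{cases} r&\text{if } r<h,\\ h+F(\chi)&\text{if } r=h,\\ r+1&\text{if } r>h.\end{cases}\]
\end{lemma}

\begin{proof}
We use induction on $F$. For a literal with value $y$, the first step changes the counter to $2r+y\le R-1$ in all three cases. Then $\test_h$ changes it to $r+[2r+y>2h]=r'$.

Otherwise the program makes two recursive calls. The first increases the counter by at most $1$, and the operands have smaller height than $F$, so the induction hypothesis applies to both calls. For a quantifier we have $\chi(z)=0$. Hence $\add_z$ and $\sub_z$ change the base from $\base(\chi)$ to $\base(\chi')$ and back, and they leave the counter alone.

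Let $y$ and $y'$ be the truth values evaluated by the two calls. The table lists the counter after the first call, after the second call, and after the merge.
\[
\begin{array}{l|l|l}
 & \wedge\text{ and }\forall & \vee\text{ and }\exists\\ \hline
r<h & r,\ \ r,\ \ r & r,\ \ r,\ \ r\\
r=h,\ y=0 & h,\ \ h,\ \ h & h,\ \ h+y',\ \ h+y'\\
r=h,\ y=1 & h+1,\ \ h+1+y',\ \ h+y' & h+1,\ \ h+2,\ \ h+1\\
r>h & r+1,\ \ r+2,\ \ r+1 & r+1,\ \ r+2,\ \ r+1
\end{array}
\]
In every case the last entry is $r'$. All entries are at most $r+2\le H+1<R$, so the run is legal.
\end{proof}

The program depends on the text variables and the pattern variables together. The next lemma says that each grammar pays for only one of the two groups.

\begin{lemma}\label{lem:size}
The program $\Pi(\Psi,0,\chi)$ has $2^q(3s+2)-3$ steps. Its sequence of instructions depends on $\chi$ only through the text variables, and its sequence of bits only through the pattern variables. In $R^{O(1)}(2^a+2^b)$ time we can construct $O(R^22^a)$ rules that derive all the strings $\txt(\Pi(\Psi,0,\chi))$, and $O(R^22^b)$ rules that derive all the strings $\pat(\Pi(\Psi,0,\chi))$.
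\end{lemma}

\begin{proof}
The quantifier-free part takes $2s+(s-1)$ steps, and each quantifier turns $K$ steps into $2K+3$. This gives the count.

In the definition of $\Pi(F,h,\chi)$, the assignment affects an instruction only at a literal of a text variable. It affects a bit only at a literal of a pattern variable. By induction, the second claim holds for every $\Pi(F,h,\chi)$.

For the text we create one nonterminal for every $F$, every $h$, and every restriction of $\chi$ to the text variables. There are $O(R^22^a)$ of them. By the recursive definition, each is a concatenation of $O(1)$ earlier nonterminals, instructions, and copies of $(01)^W$. The instructions and $(01)^W$ need $O(R^2)$ rules in total. The pattern is treated in the same way, using the strings $0^W1^W$ and $0^W1^{W-1}$.
\end{proof}

\subsection{A lower bound for Subsequence}\label{sec:lb1}

We can now prove Theorem~\ref{thm:lb1}. Let $\Psi$ be closed, let $\chi$ be the all-zero assignment, and let $\Pi=\Pi(\Psi,0,\chi)$. By Lemma~\ref{lem:eval}, the run of $\Pi$ from $0$ is legal and ends at the truth value of $\Psi$. Let
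\[T=\txt(\Pi),\qquad P=\pat(\Pi)\,0.\]
By Lemma~\ref{lem:scan}, a zero of $T$ remains for the last letter of $P$ exactly when the run ends at $1$. Thus $P$ is a subsequence of $T$ if and only if $\Psi$ is true. By Lemma~\ref{lem:size}, the two SLPs have sizes $O(R^22^a)$ and $O(R^22^b)$, and $|P|\le|T|=O(R^22^{v+c})$.

It remains to choose $a$, $b$ and $c$. Multiply $\alpha$ and $\beta$ by $\min\{1,\mu/(\alpha+\beta)\}$, and call the results $\alpha'$ and $\beta'$. Then $\theta=(\alpha'+\beta'+\mu)/2$ and $\alpha'+\beta'\le\theta$. We set
\[\lambda=v/\theta,\qquad a=\lfloor\alpha'\lambda\rfloor,\qquad b=\lfloor\beta'\lambda\rfloor,\qquad c=v-a-b\ge0.\]
Since $v+c=2v-a-b\le\mu\lambda+2$, we have $|T|=O(R^22^{\mu\lambda})$.

Let $\gamma=2/\min\{\alpha,\beta,\mu\}$. We pick an integer $N=\Theta(R^\gamma2^\lambda)$ large enough that $M=\lfloor N^\mu/2\rfloor$ is at least $|T|$. We prepend ones to $P$ and $T$ until their lengths are $M$ and $N$. The text receives $N-|T|\ge M$ ones, which is at least as many as the pattern. The original pattern begins with $0$, so the scan skips the surplus and the answer is unchanged. The padding adds $O(\log N)$ rules, and the instance now has $n=O(N^\alpha)$, $m=O(N^\beta)$ and $M=\Theta(N^\mu)$.

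The assumed algorithm solves this instance in $O(N^{\theta-\varepsilon})=R^{O(1)}2^{(1-\varepsilon/\theta)v}$ time. The construction takes $R^{O(1)}(2^{\alpha'v/\theta}+2^{\beta'v/\theta})$ time, and both $\alpha'$ and $\beta'$ are smaller than $\theta$. We have obtained a fast algorithm, and Theorem~\ref{thm:lb1} follows.

\subsection{A lower bound for LCS}\label{sec:lb2}

Finally we prove Theorem~\ref{thm:lb2}. The idea is that deleting the first $j$ letters of the pattern starts the scan from pointer $j$. A budget of $L-1$ deletions thus offers a choice of $L$ scans, and we let each of them check a different part of the assignments. The danger is that deletions made elsewhere could tamper with the register. The following lemma rules this out as long as the $L$ scans stay apart.

\begin{lemma}\label{lem:apart}
Let $1\le L\le M$. For $j\in[0,L)$, let $p_j$ be the final pointer when $T$ is scanned with pattern $P$ and initial pointer $j$. Then $\LCS(P,T)\ge p_j-j$ for every $j$. Moreover, if $p_0<p_1<\dots<p_{L-1}<M$, then $\LCS(P,T)\le M-L$.
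\end{lemma}

\begin{proof}
The first claim holds because $P[j+1\dots p_j]$ is a subsequence of $T$.

For the second, let $p_j(t)$ be the pointer of scan $j$ after $t$ letters. Scans do not overtake each other, and two scans that meet stay together. Hence $p_j(t)+1\le p_{j+1}(t)$ for all $t$ and all $j<L-1$.

Suppose that $\LCS(P,T)>M-L$. Then there is a walk from $(0,0)$ to $(M,N)$ made of \emph{skips} $(p,t)\to(p,t+1)$, \emph{matches} $(p,t)\to(p+1,t+1)$ with $P[p+1]=T[t+1]$, and at most $L-1$ \emph{deletions} $(p,t)\to(p+1,t)$. We claim that $p\le p_j(t)$ whenever the walk is at $(p,t)$ after $j$ deletions. This holds initially, and a skip preserves it. A match preserves it because either $p<p_j(t)$, or $p=p_j(t)$ and scan $j$ advances too. A deletion preserves it because $p+1\le p_j(t)+1\le p_{j+1}(t)$. At the end of the walk we get $M\le p_{L-1}$, a contradiction.
\end{proof}

\paragraph{The rounds.}
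Let $\varphi$ be a formula with $v$ variables and $s$ leaves. We partition the variables as in Section~\ref{sec:formula} with $b=a$, so $v=2a+c$. Let $0\le e\le a+c$, and write $e=e_1+e_2$ with $0\le e_1\le a$ and $0\le e_2\le c$. Define
\[J=2^{e_1},\qquad I=2^{e_2},\qquad L=IJ=2^e,\qquad U=W/I\ge2.\]
We leave free $e_1$ text variables, $e_1$ pattern variables, and the $e_2$ heaviest register variables. We read their values as numbers $\xi\in[0,J)$, $\eta\in[0,J)$ and $i\in[0,I)$, where the true free variables have total weight $iU$. Quantifying the other $q=v-2e_1-e_2$ variables existentially gives a formula $\Psi(\xi,\eta,i)$. It is true for some triple if and only if $\varphi$ is satisfiable.

Let $\chi$ assign $(\xi,\eta,i)$ to the free variables and $0$ to the others. The \emph{round} $(\xi,\eta)$ is the program $\Pi(\Psi,0,\chi)$ followed by the step $\mrg_1$. By Lemma~\ref{lem:size} it does not depend on $i$. Its text has the form $A_\xi(01)^W$, where $A_\xi$ depends only on $\xi$, and its pattern $B_\eta$ depends only on $\eta$. By Lemma~\ref{lem:eval}, for every $i$ and every $r\in\{0,1\}$, its run from $iU+r$ is legal and ends at
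\begin{equation}\label{eq:round}
iU+\max\{r,\Psi(\xi,\eta,i)\}.
\end{equation}

\paragraph{The strings.}
Let $\#$ be a third letter, and let $Z=\bigl((01)^{U-1}\,0\#1\bigr)^I$. This is $(01)^W$ with $I$ copies of $\#$ inserted. For every $i\in[0,I)$, exactly one of them has $iU$ zeros to its right. We define
\[P=\#^L\,B_0B_1\cdots B_{J-1}\,\#^L,\qquad T=\bigl(ZA_0\,ZA_1\cdots ZA_{J-1}\bigr)^2.\]
The text contains $2J$ copies of $Z$, which we number from $0$, and $2L$ copies of $\#$. By Lemma~\ref{lem:size}, both strings have SLPs of size $O(R^22^a)$, and $|P|\le|T|=O(J\cdot s2^q\cdot W)=O(R^22^{v+c-e})$.

\begin{lemma}\label{lem:lcs}
If $\varphi$ is satisfiable then $\LCS(P,T)>|P|-L$. Otherwise $\LCS(P,T)=|P|-L$.
\end{lemma}

\begin{proof}
Consider the scan with initial pointer $j\in[0,L)$. It completes the prefix $\#^L$ at the $(L-j)$'th $\#$ of $T$. This letter lies in some copy $\rho\in[0,J)$ of $Z$ and has $iU$ zeros to its right in that copy, for some $i\in[0,I)$. The map $j\mapsto(\rho,i)$ is a bijection. The rest of this copy of $Z$ matches the first $iU$ zeros of $B_0$.

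The text continues with $A_\rho Z\,A_{\rho+1}Z\cdots A_{\rho+J-1}Z$, where the indices are taken modulo $J$. The scan ignores $\#$ until it completes $B_{J-1}$. Without the letters $\#$, this fragment is the text of the program made of the rounds $((\rho+\eta)\bmod J,\eta)$ for $\eta=0,\dots,J-1$. The pattern of that program is $B_0\cdots B_{J-1}$. By~\eqref{eq:round}, its run from $iU$ is legal and ends at $iU+o_j$, where
\[o_j=\max_{\eta\in[0,J)}\Psi\bigl((\rho+\eta)\bmod J,\ \eta,\ i\bigr).\]
By Lemma~\ref{lem:scan}, the scan completes $B_{J-1}$ in copy $\rho+J$ of $Z$, at the $1$ that has $iU+o_j$ zeros to its right in that copy.

The $\#$ with $iU$ zeros to its right in that copy is the $(2L-j)$'th $\#$ of $T$, and it lies in a factor $10\#1$. The scan completes $B_{J-1}$ at the right $1$ of this factor if $o_j=0$, and at the left $1$ if $o_j=1$. Hence $j+o_j\le L$ copies of $\#$ remain, and
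\[p_j=|P|-L+j+o_j.\]

Every triple $(\xi,\eta,i)$ appears in the definition of some $o_j$. If $\varphi$ is satisfiable then some $o_j$ is $1$, and the first part of Lemma~\ref{lem:apart} gives $\LCS(P,T)>|P|-L$. Otherwise $p_j=|P|-L+j$ for all $j$, and the two parts together give $\LCS(P,T)=|P|-L$.
\end{proof}

\paragraph{The parameters.}
Let $\alpha'=\min\{\alpha,(1+\kappa)/2\}$, so that $\theta=\alpha'+(1+\kappa)/2\ge2\alpha'$. We set
\[\lambda=v/\theta,\qquad a=\lfloor\alpha'\lambda\rfloor,\qquad c=v-2a\ge0,\qquad e=\lfloor\kappa\lambda\rfloor.\]
This choice of $e$ is allowed, because $a+c=v-a\ge(1+\kappa)\lambda/2\ge\kappa\lambda$. Also $v+c-e=2v-2a-e\le\lambda+3$, so $|T|=O(R^22^\lambda)$.

We prepend the same number of ones to both strings, so that the text has length $N=\Theta(R^{2/\alpha}2^\lambda)$. A common prefix does not change $|P|-\LCS(P,T)$. The resulting instance has $g=O(N^\alpha)$ and, by Lemma~\ref{lem:lcs}, $k\le L+1=O(N^\kappa)$. It is constructed in $R^{O(1)}2^{v/2}$ time, and the assumed algorithm solves it in $R^{O(1)}2^{(1-\varepsilon/\theta)v}$ time. By Lemma~\ref{lem:lcs} the answer tells whether $\varphi$ is satisfiable, which proves Theorem~\ref{thm:lb2}.

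\end{document}
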